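\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Representing Fock weights for de Branges spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Bommier-Hato showed that every de Branges space is a Fock-type space for a suitable weight. We give a necessary and sufficient condition for a weight to have this property. It applies to all de Branges spaces and to all weights whose associated measure is Carleson and uniformly non-atomic; neither restriction can be dropped. We also construct canonical weights whose equivalence constants tend to $1$ uniformly over all de Branges spaces. Finally, we show that the Paley--Wiener spaces and the space of constants are the only de Branges spaces on which the real translations are uniformly bounded.
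\end{abstract}
\maketitle

\section{Introduction}

The norm of a de Branges space is an integral over the real line, while that of a Fock-type space is an integral over the plane. Nevertheless, every space of the first kind is also of the second kind, up to equivalence of norms. The purpose of this paper is to determine which weights give such a realization.

\subsection{Fock and de Branges spaces}
A \emph{weight} is a measurable function $W:\C\to(0,\infty)$ bounded away from zero on compact sets. The \emph{Fock-type space} $\FF_W$ consists of the entire functions with
$$\|F\|_W^2=\int_\C|F|^2W^2\,dm<\infty,$$
where $m$ is area measure.

Put $F^\sharp(z)=\overline{F(\bar z)}$. Let $E$ be an entire function without real zeros such that $|E|>|E^\sharp|$ in the upper half-plane $\C^+$. The \emph{de Branges space} $\HH(E)$ consists of the entire $F$ for which $F/E$ and $F^\sharp/E$ belong to $H^2=H^2(\C^+)$. Its norm is $\|F\|_E=\|F/E\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(\R)$; see \cite{db}. We call $W$ \emph{representing} if $\FF_W=\HH(E)$ as sets. The two norms are then equivalent by the closed graph theorem.

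Radial representing weights exist only for very small spaces \cite{bbb,bbb1}. Baranov and Bommier-Hato \cite{BB} constructed a non-radial representing weight for every $\HH(E)$ from the level sets of the inner function $E^\sharp/E$. They found simpler weights when this function has bounded derivative or is one-component, and raised the question of a canonical and most economical choice. According to \cite{abbh}, the existence statement extends to Cauchy--de Branges spaces. These results concern particular weights, and we know of no earlier general criterion.

For norms given by bounded densities on the real line, such a criterion is due to Volberg \cite{V}; a geometric form for dominating sets was found in \cite{hjk}. For measures charging the half-plane there is a sufficient condition \cite{bfghr}, which requires mass in every Carleson square whose large dilate meets a sublevel set. Our approach is to extend Volberg's criterion to such measures, and then to show that $\FF_W$ contains no functions other than those of $\HH(E)$.

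\section{Main results}

\subsection{A criterion for representing weights}
Throughout, $z=x+iy$, and $D(a,r)$ is the open disc with center $a$ and radius $r$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for a two-sided estimate. For a nonconstant inner function $\Theta$ in $\C^+$ let
$$K_\Theta=H^2\ominus\Theta H^2,\qquad \Omega_\vep=\{z\in\C^+:|\Theta(z)|<\vep\}.$$
For $f\in K_\Theta$, the function $\Theta\bar f$ on $\R$ is the boundary value of some $\tilde f\in K_\Theta$. The reproducing kernel of $K_\Theta$ is
$$k_z(\zeta)=\frac{i}{2\pi}\,\frac{1-\overline{\Theta(z)}\Theta(\zeta)}{\zeta-\bar z},\qquad \|k_z\|_2^2=\frac{1-|\Theta(z)|^2}{4\pi y}.$$
Whenever $E$ is given, $\Theta=E^\sharp/E$; every meromorphic inner function arises in this way. The map $F\mapsto f=F/E$ is unitary from $\HH(E)$ onto $K_\Theta$, and $F^\sharp/E=\tilde f$. The kernel of $\HH(E)$ is $K_z=\overline{E(z)}Ek_z$. On $\R$ we put $\varphi'=|\Theta'|/2$, so that $\|k_x\|_2^2=\varphi'(x)/\pi$.

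For a positive measure $\mu$ on $\C^+\cup\R$ and $z\in\C^+$, set
$$P_z(\zeta)=\frac{y}{\pi|\zeta-\bar z|^2},\qquad \widehat\mu(z)=\int P_z\,d\mu .$$
The measure is \emph{Carleson} if $\|\mu\|_*=\sup\widehat\mu<\infty$. We call a Carleson measure \emph{diffuse} if
$$\kappa(\mu):=\lim_{r\to0}\ \sup_{a\in\C^+}\frac{\mu(D(a,r\Im a))}{\Im a}=0 .$$
For instance, a Carleson measure with area density $O(1/y)$ is diffuse.

A weight $W$ determines measures on $\C^+$:
$$d\mu_W^+=|E(z)|^2W(z)^2dm,\qquad d\mu_W^-=|E(z)|^2W(\bar z)^2dm,\qquad \mu_W=\mu_W^++\mu_W^-.$$
Thus
\begin{equation}\label{norm}
\|F\|_W^2=\int|F/E|^2\,d\mu_W^++\int|F^\sharp/E|^2\,d\mu_W^- .
\end{equation}
As in \cite{BB}, let $W_0(z)=W_0(\bar z)=|E(z)|^{-1}(1+y)^{-1}$ for $y\ge0$. Clearly $\HH(E)\subset\FF_{W_0}$. Hence the inclusion $\FF_W\subset\FF_{W_0}$ is necessary for $W$ to be representing. It holds, in particular, if $W\gtrsim W_0$.

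\begin{theorem}\label{main}
Let $\HH(E)$ be any de Branges space, and let $W$ be a weight such that $\mu_W$ is diffuse and $\FF_W\subset\FF_{W_0}$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\FF_W=\HH(E)$;
\item[(ii)] $\|K_z\|_W\gtrsim\|K_z\|_E$, $z\in\C^+$;
\item[(iii)] $\inf_{\C^+}(\widehat\mu_W+|\Theta|)>0$;
\item[(iv)] there are $\vep,c,N>0$ such that $\mu_W(D(x,Ny))\ge cy$ for all $z\in\Omega_\vep$.
\end{enumerate}
\end{theorem}

No symmetry or continuity of $W$ is assumed. For $W=W_0$, condition (iv) says that some $\Omega_\vep$ lies at positive distance from $\R$. This is a familiar form of the condition $\varphi'\in L^\infty$ of \cite[Theorem 2.1]{BB}.

\subsection{Explicit weights}
Put $d_\vep(z)=\dist(z,\Omega_\vep)$, $0<\vep<1$.

\begin{corollary}\label{layer}
Let $\ell:\R\to(0,\infty)$ be measurable, and suppose that $\ell\lesssim1/\varphi'$ or $\ell\lesssim d_\vep$ on $\R$. Let $A$ be the set $\{|y|<\ell(x)\}$, or its upper half, or its lower half. Then $W=W_0\,(1+\ell(x)^{-1/2}\chi_A)$ is representing.
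\end{corollary}

For $\ell=1/\varphi'$ this removes the one-component hypothesis from \cite[Corollary 4.2]{BB}. The two one-sided weights have minimum $W_0$. So, unless $W_0$ is itself representing, there is no smallest representing weight, even up to a constant factor.

The choice $\ell\asymp d_\vep$ gives the auxiliary weight $\widetilde W$ used in the proof of the main theorem of \cite{BB}. The \emph{statement} of that theorem \cite[Theorem 2.2]{BB} involves the larger weight
\begin{equation}\label{old}
W_0\big(1+d_\vep(z)^{-1/2}\chi_{\{|\Theta|\ge\delta\}}\big),\qquad 0<\vep<\delta<1,
\end{equation}
extended symmetrically to the lower half-plane. Example \ref{ex-old} shows that \eqref{old} need not be representing. Thus Corollary \ref{layer} also supplies a corrected statement; the existence result of \cite{BB} is unaffected.

There is a canonical family of weights which achieves the best possible constants. For $n\in\N$ define $V_n>0$ by
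$$V_n(z)^2=V_n(\bar z)^2=\frac1{|E(z)|^2}\Big(2y\,|(\Theta^n)'(z)|^2+\frac1{n(1+y)^2}\Big),\qquad y\ge0 .$$

\begin{theorem}\label{canon}
There is an absolute constant $C$ such that, for every $E$ and every $n\ge1$, we have $\FF_{V_n}=\HH(E)$ and
$$(1+Cn^{-1/4})^{-1}\|F\|_E\le\|F\|_{V_n}\le(1+Cn^{-1/4})\|F\|_E,\qquad F\in\HH(E).$$
If $\dim\HH(E)\ge3$, no weight gives equality of the norms.
\end{theorem}

The impossibility of an isometric realization was already observed in \cite{BB}.

\subsection{Sampling measures}
The main step in the proof of Theorem \ref{main} concerns arbitrary inner functions and arbitrary Carleson measures.

\begin{theorem}\label{samp}
Let $\Theta$ be a nonconstant inner function, let $\mu_\pm$ be Carleson measures on $\C^+\cup\R$, and put
$$\mu=\mu_++\mu_-,\qquad Q(f)=\int|f|^2d\mu_++\int|\tilde f|^2d\mu_- .$$
\begin{enumerate}
\item[(a)] If $Q(k_z)\ge c\|k_z\|_2^2$ for all $z\in\C^+$, then $\widehat\mu\ge\frac c4(1-|\Theta|^2)$.
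\item[(b)] There is an absolute constant $C_0$ such that, if
$$\inf_{\Omega_\vep}\widehat\mu>C_0\,\kappa(\mu)\log\frac1\vep$$
for some $\vep\in(0,1/2]$, then $Q(f)\asymp\|f\|_2^2$ on $K_\Theta$.
\end{enumerate}
\end{theorem}

Call $\mu$ \emph{sampling} for $K_\Theta$ if $\int|f|^2d\mu\asymp\|f\|_2^2$ on $K_\Theta$. By Theorem \ref{samp}, a diffuse measure is sampling if and only if $\inf(\widehat\mu+|\Theta|)>0$. For $d\mu=w\,dx$ with $w\in L^\infty(\R)$, this is Volberg's theorem \cite{V}. Diffuseness is exactly the right hypothesis in the following sense.

\begin{theorem}\label{range}
For a locally finite measure $\mu$ on $\C^+$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is diffuse;
\item[(ii)] for every nonconstant inner $\Theta$ and every measure $0\le\sigma\le\mu$, the measure $\sigma$ is sampling for $K_\Theta$ if and only if $\inf(\widehat\sigma+|\Theta|)>0$.
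\end{enumerate}
\end{theorem}

One might hope that testing on kernels, as in Theorem \ref{main}(ii), would describe all representing weights $W\ge W_0$. This is false: for general weights, even equivalence of the norms on the whole of $\HH(E)$ is not enough (Example \ref{ex-clark}).

\subsection{Translation invariant spaces}
Let $PW_a=\HH(e^{-iaz})$ and $U_tF=F(\cdot+t)$. By \cite[Theorem 2.4]{BB}, only the spaces $PW_a$ have a representing weight depending on $y$ alone. The authors asked whether uniform boundedness of the operators $U_t$ already forces this conclusion. Necessary conditions for the boundedness of translations were later given in \cite{bel}. The answer is affirmative, with one trivial exception.

\begin{theorem}\label{trans}
Suppose that the operators $U_t$, $t\in\R$, map $\HH(E)$ into itself and $\sup_t\|U_t\|<\infty$. Then either $\HH(E)=PW_a$ for some $a>0$, or $\HH(E)$ is the space of constants.
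\end{theorem}

\subsection{Organization of the paper}
Section \ref{s-level} contains the estimates on level sets that lead to Theorem \ref{samp}. Theorem \ref{main} and Corollary \ref{layer} are proved in Section \ref{s-main}, Theorem \ref{canon} in Section \ref{s-canon}, and Theorem \ref{trans} in Section \ref{s-trans}. Section \ref{s-sharp} contains the proof of Theorem \ref{range} and the examples.

\section{Estimates on the level sets}\label{s-level}

Let $P[u]$ be the Poisson integral of $u$, with $P[u]=u$ on $\R$. We use the following standard facts \cite[Chapters I, II, VI]{ga}. If $\mu$ is Carleson, then $\mu(D(x,r))\lesssim\|\mu\|_*r$ for $x\in\R$, the restriction of $\mu$ to $\R$ is absolutely continuous, and
\begin{equation}\label{carl}
\int|P[u]|^2d\mu\le C\|\mu\|_*\|u\|_2^2,\qquad u\in L^2(\R),
\end{equation}
with $C$ absolute. We also record a version of Green's formula.

\begin{lemma}\label{green}
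Let $U$ be continuous in $\C^+$, have vertical limits a.e.\ on $\R$, and satisfy $|U|\lesssim|f|^2+|g|^2$ for some $f,g\in H^2$. Suppose that the distribution $\Delta U$ is a locally integrable function which is either nonnegative or in $L^1(y\,dm)$. Then
$$\int_\R U\,dx=\int_{\C^+}y\,\Delta U\,dm .$$
\end{lemma}

\begin{proof}
Put $I(y)=\int U(x+iy)\,dx$. By the maximal theorem and dominated convergence, $I$ is continuous, $I(0+)=\int_\R U$, and $I(\infty)=0$. Test $\Delta U$ against $\chi(x/R)\theta(y)$, with smooth cutoffs $\chi,\theta$, and let $R\to\infty$. This gives $I''(y)=\int\Delta U(x+iy)\,dx$ in the sense of distributions. In both cases $I'$ has a limit at infinity, which is zero since $I$ is bounded. Hence $I(y)=\int_y^\infty(s-y)I''(s)\,ds$, and we let $y\to0$.
\end{proof}

For $f,g\in H^2$ and $h=fg\not\equiv0$, the choices $U=|f|^2$ and $U=|h|$ give the classical identities
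\begin{equation}\label{lp}
4\int_{\C^+}y|f'|^2dm=\|f\|_2^2,\qquad \int_{\C^+}y\frac{|h'|^2}{|h|}\,dm=\int_\R|h|\,dx .
\end{equation}
Put $d\nu=y|\Theta'|^2dm$. Since $f\Theta'=(f\Theta)'-f'\Theta$, the first identity yields
\begin{equation}\label{nu}
\int|f|^2d\nu\le\|f\|_2^2,\qquad f\in H^2 .
\end{equation}
In particular, $\|\nu\|_*\le1$.

Like Volberg, we first localize the norm on a sublevel set and then use an estimate of two-constants type. The next lemma is a smooth substitute for the Carleson contour, in the spirit of Wolff's proof of the corona theorem \cite[Chapter VIII]{ga}.

\begin{lemma}\label{loc}
There is an absolute constant $C_1$ such that
$$\|f\|_2^2\le C_1\vep^{-6}\int_{\Omega_\vep}|f\tilde f|\,d\nu,\qquad f\in K_\Theta,\quad 0<\vep\le1/2 .$$
\end{lemma}

\begin{proof}
Fix a smooth function $\theta$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put
$$\psi(w)=\theta(|w|/\vep)/w,\qquad h=f\tilde f,\qquad U=h\,\psi(\Theta).$$
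On $\R$ we have $U=h\overline\Theta=|f|^2$, while in $\C^+$
$$\tfrac14\Delta U=h'\,\psi_{\bar w}(\Theta)\,\overline{\Theta'}+h\,\psi_{w\bar w}(\Theta)\,|\Theta'|^2 .$$
Both derivatives of $\psi$ are $O(\vep^{-3})$ and vanish for $|w|\ge\vep$. Let $X=\int_{\Omega_\vep}|h|\,d\nu$; by \eqref{nu}, $X\le\|f\|_2^2$. The Cauchy--Schwarz inequality and \eqref{lp} give
$$\int y|\Delta U|\,dm\lesssim\vep^{-3}\big(\|f\|_2X^{1/2}+X\big)\le2\vep^{-3}\|f\|_2X^{1/2}.$$
By Lemma \ref{green}, the left-hand side is at least $\|f\|_2^2$.
\end{proof}

\begin{lemma}\label{prop}
Let $\mu$ be a Carleson measure, $0<\eta\le1/2$, and $c>4\kappa(\mu)\log(1/\eta)$. Then there is $M$ such that
$$|f(z)|\le\eta P[|f|](z)+M\int|f|P_z\,d\mu$$
for all $f\in H^2$ and all $z\in\C^+$ with $\widehat\mu(z)\ge c$.
\end{lemma}

\begin{proof}
We may assume that $P[|f|](z)=1$ and $|f(z)|>\eta$. Put $d\lambda=P_z\,d\mu$, a measure of mass at least $c$. Since $|f(z)|\le1$, it suffices to bound $\int|f|\,d\lambda$ from below.

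Let $O$ be the outer function with modulus $\max(1,|f|)$ on $\R$, and let $h=f/O$. Then $|O|\ge1$ and $|O(z)|\le2$. Hence
$$|h|\le\min(1,|f|),\qquad |h(z)|\ge e^{-L},\quad\text{where } L=2\log(1/\eta).$$
Write $b_a(\zeta)=(\zeta-a)/(\zeta-\bar a)$ and $|h|=e^{-v}\prod_j|b_{a_j}|$, with $v\ge0$ harmonic. Then $v(z)\le L$ and
\begin{equation}\label{zeros}
4\pi\sum_jP_z(a_j)\Im a_j=\sum_j(1-|b_{a_j}(z)|^2)\le2L .
\end{equation}

\textbf{Estimate near the zeros.}
By the assumption on $c$, there is $r\le1/2$ such that $\mu(D(a,r\Im a))\le\frac{c}{2L}\Im a$ for all $a\in\C^+$. Let $S=\bigcup_jD(a_j,r\Im a_j)$. On the $j$th disc $P_z\le4P_z(a_j)$, so \eqref{zeros} gives $\lambda(S)\le c/2$.

\textbf{Estimate away from the zeros.}
Outside $S$ we have $|b_{a_j}|\ge r/3$, and therefore $-\log|b_{a_j}|\le C_r(1-|b_{a_j}|^2)$. With $w=b_z(\zeta)$ and $\alpha_j=b_z(a_j)$,
$$1-|b_{a_j}(\zeta)|^2=\frac{(1-|\alpha_j|^2)(1-|w|^2)}{|1-\bar\alpha_jw|^2}\le(1-|\alpha_j|^2)\frac{1-|\alpha_jw|^2}{|1-\bar\alpha_jw|^2}=:H_j(\zeta).$$
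The function $H_j$ is positive and harmonic, and $H_j(z)=1-|b_{a_j}(z)|^2$. Thus $H=v+C_r\sum_jH_j$ is nonnegative and harmonic, and $H(z)\le(1+2C_r)L$. Moreover, $|h|\ge e^{-H}$ in $\C^+\setminus S$ and a.e.\ on $\R$.

For $t>0$, let $G$ be analytic with $|G|=e^{-H/t}$ and $G(z)>0$. Then
$$P[|1-G|^2](z)\le2-2G(z)\le2H(z)/t.$$
Applying \eqref{carl} to $(1-G(\zeta))/(\zeta-\bar z)$, we get
$$\lambda(\{|G|<1/2\})\le4\int|1-G|^2d\lambda\lesssim\|\mu\|_*H(z)/t .$$
For $t$ large, independently of $f$ and $z$, this measure is at most $c/4$. Consequently $|f|\ge|G|^t\ge2^{-t}$ on a set of $\lambda$-measure at least $c/4$. We may take $M=2^{t+2}/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{samp}]
(a) We have
$$|\tilde k_z(\zeta)|=\frac{|\Theta(\zeta)-\Theta(z)|}{2\pi|\zeta-z|}\le|k_z(\zeta)|\le\frac1{\pi|\zeta-\bar z|},$$
the first inequality being the Schwarz--Pick lemma. Hence $Q(k_z)\le\widehat\mu(z)/(\pi y)$, and the claim follows from the formula for $\|k_z\|_2$.

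(b) The upper bound is \eqref{carl}. For the lower bound, put $T_\pm u(z)=\int uP_z\,d\mu_\pm$. Let $J_\sigma:L^2(\R)\to L^2(\sigma)$ denote the Poisson extension. Since
$$P_z(\zeta)\le\frac{y+\Im\zeta}{\pi|\zeta-\bar z|^2}=P[P_z|_\R](\zeta),$$
we have $T_\pm u\le J_\nu J_{\mu_\pm}^*u$ for $u\ge0$. By \eqref{carl}, the operators $T_\pm:L^2(\mu_\pm)\to L^2(\nu)$ are bounded. Also, $\|J_\nu\|\le C_2$ for an absolute constant $C_2$. We may assume that $C_1,C_2\ge1$.

Let $\eta=\vep^6/(4C_1C_2)$, and choose the absolute constant $C_0$ so that $8\log(1/\eta)\le C_0\log(1/\vep)$ for all $\vep\le1/2$. Put $c=\frac12\inf_{\Omega_\vep}\widehat\mu$. Then $c>4\kappa(\mu_\pm)\log(1/\eta)$. At each point of $\Omega_\vep$, either $\widehat\mu_+\ge c$ or $\widehat\mu_-\ge c$. We apply Lemma \ref{prop} to $f$ in the first case and to $\tilde f$ in the second. Thus, on $\Omega_\vep$,
$$|f\tilde f|\le|\tilde f|\big(\eta P[|f|]+MT_+|f|\big)+|f|\big(\eta P[|\tilde f|]+MT_-|\tilde f|\big).$$
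Integrating against $\nu$ and using \eqref{nu}, we obtain
$$\int_{\Omega_\vep}|f\tilde f|\,d\nu\le2C_2\eta\|f\|_2^2+M'\|f\|_2\,Q(f)^{1/2}.$$
Lemma \ref{loc} now gives $\|f\|_2^2\le\frac12\|f\|_2^2+M''\|f\|_2\,Q(f)^{1/2}$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-main}

Theorem \ref{samp} compares the norms only on $\HH(E)$. The following proposition excludes additional functions. It does not require $\kappa(\mu_W)=0$.

\begin{proposition}\label{extra}
Suppose that $\mu_W$ is Carleson, $\FF_W\subset\FF_{W_0}$, and $\|F\|_E\lesssim\|F\|_W$ for $F\in\HH(E)$. Then $\FF_W=\HH(E)$.
\end{proposition}

\begin{proof}
The inclusion $\HH(E)\subset\FF_W$ follows from \eqref{norm} and \eqref{carl}. Conversely, let $F\in\FF_W$, $f=F/E$, and $g=F^\sharp/E$. These functions are continuous up to $\R$, and $\overline\Theta f=\bar g$ on $\R$. We must show that $f,g\in H^2$. The constants below may depend on $F$.

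Since $\int_{\C^+}|f|^2(1+y)^{-2}dm<\infty$, the Paley--Wiener theorem for strips gives $f(z)=\int_\R e^{iz\xi}u(\xi)\,d\xi$, where
$$\int_\R|u(\xi)|^2\int_0^\infty\frac{e^{-2y\xi}}{(1+y)^2}\,dy\,d\xi<\infty .$$
Hence $u=0$ on $(-\infty,0)$ and $\int_0^\infty|u|^2(1+\xi)^{-1}d\xi<\infty$. For $a\in\R$, put $a_-=\max(0,-a)$ and
$$L_a(z)=\int_0^{a_-}e^{iz\xi}u(\xi)\,d\xi,\qquad S_a(z)=e^{iaz}(f(z)-L_a(z))=\int_{a_-}^\infty e^{iz(\xi+a)}u(\xi)\,d\xi .$$

\textbf{Estimates of $L_a$ and $S_a$.}
We claim that
\begin{equation}\label{LS}
\|L_a\|_2+\|S_a\|_{L^2(\mu_W^+)}\lesssim(1+|a|)^{1/2}.
\end{equation}
For $L_a$ this follows from Plancherel's theorem. Let $s=(1+|a|)^{-1}$. On $\{y\le2s\}$ we have $|S_a|\le e^2(|f|+|L_a|)$, so it suffices to use $f\in L^2(\mu_W^+)$ and \eqref{carl}. Next, $S_a(\cdot+is)\in H^2$ and
$$\|S_a(\cdot+is)\|_2^2=2\pi\int_{a_-}^\infty e^{-2s(\xi+a)}|u(\xi)|^2d\xi\lesssim1+|a| .$$
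The restriction of $\mu_W^+$ to $\{y>2s\}$, translated by $-is$, has Carleson norm at most $4\|\mu_W^+\|_*$. Another application of \eqref{carl} proves \eqref{LS}. Note also that, for fixed $z\in\C^+$, we have $|S_a(z)|\le C(y)(1+|a|)^{1/2}$ and $S_a(z)\to f(z)$ as $a\to0$.

\textbf{Approximation by $H^2$ functions.}
Fix a real $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and write $\chi(x)=\int\gamma(a)e^{iax}da$ with $\gamma$ in the Schwartz class. For $R\ge1$, let $\chi_R(x)=\chi(x/R)$ and $f_R=\Pi(\chi_Rf)$, where $\Pi$ is the orthogonal projection of $L^2(\R)$ onto $H^2$. Then
\begin{gather*}
f_R(z)=\int\gamma(a)S_{a/R}(z)\,da,\qquad z\in\C^+,\\
\chi_Rf-f_R=\int\gamma(a)e^{iax/R}L_{a/R}\,da\qquad\text{in }L^2(\R).
\end{gather*}
Indeed, these formulas are clear when $f$ is replaced by $f(\cdot+i\tau)\in H^2$, $\tau>0$. As $\tau\to0$, we have $\chi_Rf(\cdot+i\tau)\to\chi_Rf$ in $L^2(\R)$ by continuity of $f$, and the integrals converge by dominated convergence.

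It follows that $f_R\to f$ pointwise in $\C^+$ as $R\to\infty$. By \eqref{LS} and Minkowski's inequality,
$$\|\chi_Rf-f_R\|_2+\|f_R\|_{L^2(\mu_W^+)}=O(1).$$
The same holds for $g_R=\Pi(\chi_Rg)$, with $\mu_W^-$ in place of $\mu_W^+$.

\textbf{Projection onto $K_\Theta$.}
Since $\overline\Theta\chi_Rf=\chi_R\bar g$, we have $\|\overline\Theta f_R-\bar g_R\|_2=O(1)$. Let $h_R=f_R-\Theta\,\Pi(\overline\Theta f_R)\in K_\Theta$. As $\Pi\bar g_R=0$, we get $\|h_R-f_R\|_2=O(1)$. Consequently,
$$\|\tilde h_R-g_R\|_2=\|\overline\Theta h_R-\bar g_R\|_2=O(1).$$
Both differences lie in $H^2$, so \eqref{norm} and \eqref{carl} give $\|Eh_R\|_W=O(1)$. By hypothesis, $\|h_R\|_2=O(1)$. Thus $f_R$ and $g_R$ are bounded in $H^2$, and their pointwise limits $f,g$ belong to $H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) follows from the equivalence of norms, and (ii)$\Rightarrow$(iii) follows from \eqref{norm} and Theorem \ref{samp}(a). Condition (iii) means that $\inf_{\Omega_\vep}\widehat\mu_W>0$ for some $\vep\le1/2$. Since $\kappa(\mu_W)=0$, Theorem \ref{samp}(b) and Proposition \ref{extra} give (iii)$\Rightarrow$(i).

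Finally, for $N\ge1$ we have $P_z\asymp1/y$ on $D(x,Ny)\cap\C^+$, with constants depending on $N$. Summation over dyadic annuli shows that the rest of $\C^+$ contributes $O(\|\mu_W\|_*/N)$ to $\widehat\mu_W(z)$. Hence (iii)$\Leftrightarrow$(iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{layer}]
For each of the three choices of $A$,
$$d\mu_W\asymp(1+y)^{-2}\big(1+\ell(x)^{-1}\chi_{\{y<\ell(x)\}}\big)\,dm .$$
This density is $O(1/y)$, and its integrals over vertical lines are uniformly bounded. So $\mu_W$ is diffuse.

Let $z\in\Omega_\vep$, $t\in\R$, and $|t-x|\le y$; in the case $\ell\lesssim1/\varphi'$ take $\vep=1/2$. Then $d_\vep(t)\le2y$. Also,
$$y^{-2}\lesssim|k_z(t)|^2\le\|k_z\|_2^2\|k_t\|_2^2\lesssim\varphi'(t)/y .$$
In either case $\ell(t)\le Cy$ for some $C\ge1$. Therefore the rectangle $[x-y,x+y]\times(0,Cy)$ has $\mu_W$-measure $\gtrsim y$: use the first term of the density if $y\ge1$, and the second if $y<1$. This is condition (iv).
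\end{proof}

\section{Canonical weights}\label{s-canon}

The next lemma is a half-plane form of an inequality from \cite{acs} and \cite{cohn}. We include a proof because we need an absolute constant.

\begin{lemma}\label{acs}
For every inner $\Theta$, $f\in K_\Theta$ and $n\ge1$,
$$\int_{\C^+}y|f'|^2|\Theta|^{2n}dm\le Cn^{-1/2}\|f\|_2^2,$$
where $C$ is absolute.
\end{lemma}

\begin{proof}
Put $s=\log(1/|\Theta|)$ and $v=f-\overline{(\tilde f/\Theta)}$. Both functions are harmonic off the zeros of $\Theta$, and $v=0$ a.e.\ on $\R$. Fix a smooth $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $a(s)=(s+1/n)^{-1/2}\theta(s)$ and $U=a(s)|v|^2$. Then $U$ is smooth in $\C^+$, and
$$\Delta U=2a|\nabla v|^2+4a'\Re(\bar v\,\nabla v\cdot\nabla s)+a''|v|^2|\nabla s|^2 .$$
On $\{s\le1\}$, completing the square gives
$$\Delta U\ge\Big(2a-\frac{4(a')^2}{a''}\Big)|\nabla v|^2=\frac23a|\nabla v|^2\ge\frac43a|f'|^2 .$$
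Let $\Phi=|f'|^2+|\tilde f'|^2+(|f|^2+|\tilde f|^2)|\Theta'|^2$. By \eqref{lp} and \eqref{nu}, $\int y\Phi\,dm\lesssim\|f\|_2^2$. We have $|\Delta U|\le C(n)\Phi$ everywhere, and $|\Delta U|\le C\Phi$ on $\{s\ge1\}$ with $C$ absolute. Lemma \ref{green} gives $\int y\Delta U\,dm=0$, whence
$$\int_{\{s\le1\}}y\,a(s)|f'|^2dm\lesssim\|f\|_2^2 .$$
It remains to use \eqref{lp} and to note that $|\Theta|^{2n}=e^{-2ns}$ is at most $n^{-1/2}a(s)$ for $s\le1$, and at most $n^{-1/2}$ for $s>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canon}]
Let $d\nu_n=y|(\Theta^n)'|^2dm$. For $F\in\HH(E)$ and $f=F/E$,
\begin{equation}\label{Vn}
\|F\|_{V_n}^2=2\int(|f|^2+|\tilde f|^2)\,d\nu_n+\frac1n\|F\|_{W_0}^2,\qquad \|F\|_{W_0}^2\le2\|F\|_E^2 .
\end{equation}
Since $K_\Theta\subset K_{\Theta^n}$, we may apply \eqref{nu} and Lemma \ref{loc} to $\Theta^n$. Together with the Cauchy--Schwarz inequality, they give $\|f\|_{L^2(\nu_n)}\asymp\|f\|_2$ with absolute constants. Hence $\|F\|_{V_n}\asymp\|F\|_E$ with absolute constants, and $\FF_{V_n}=\HH(E)$ by Proposition \ref{extra}.

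Next, $f(\Theta^n)'=(f\Theta^n)'-f'\Theta^n$. By \eqref{lp} and Lemma \ref{acs},
$$\big|\,2\|f\|_{L^2(\nu_n)}-\|f\|_2\big|\le2\Big(\int y|f'|^2|\Theta|^{2n}dm\Big)^{1/2}\lesssim n^{-1/4}\|f\|_2 .$$
The same holds for $\tilde f$. Substitution in \eqref{Vn} gives the stated inequalities for large $n$. The preceding paragraph covers the remaining $n$.

Finally, if $\dim\HH(E)\ge3$, some nonzero $F\in\HH(E)$ vanishes to order at least two at $i$. For $G=F/(z-i)^2$, the functions $G,zG,z^2G$ belong to $\HH(E)$. Equality of the norms would imply
$$-4\int_\C y^2|G|^2W^2dm=\langle z^2G,G\rangle_E-2\langle zG,zG\rangle_E+\langle G,z^2G\rangle_E=0,$$
which is impossible.
\end{proof}

\section{Translation invariant spaces}\label{s-trans}

We use de Branges' axiomatic theorem \cite[Theorem 23]{db}. Let $\HH\ne\{0\}$ be a reproducing kernel Hilbert space of entire functions. Suppose that $F\mapsto F^\sharp$ preserves $\HH$ and its norm, and that the same is true of $F\mapsto\frac{z-\bar w}{z-w}F$ whenever $w\notin\R$ and $F(w)=0$. Then the kernel of $\HH$ has the form
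\begin{equation}\label{kernel}
K_w(z)=\frac i{2\pi}\,\frac{E_1(z)\overline{E_1(w)}-E_1^\sharp(z)\overline{E_1^\sharp(w)}}{z-\bar w}
\end{equation}
for some entire $E_1$. We combine this with Sz.-Nagy's averaging argument \cite{nagy}.

\begin{proof}[Proof of Theorem \ref{trans}]
Let $\mathcal M$ be a translation invariant mean on the bounded functions on $\R$. Put
$$\langle F,G\rangle_1=\mathcal M\big(t\mapsto\langle U_tF,U_tG\rangle_E\big).$$
Since $U_t^{-1}=U_{-t}$, this inner product gives an equivalent norm. Every $U_t$ is unitary for it. Each of the norms $\|U_tF\|_E$ satisfies the two axioms above, because $U_t$ commutes with $\sharp$ and replaces $w$ by $w-t$. So the new norm satisfies them too, and its kernel $K$ has the form \eqref{kernel}.

Put $k=K_0$. Unitarity gives $K_t(z)=k(z-t)$ for real $t$. As $k^\sharp=k$ and the kernel is Hermitian, $k$ is real and even on $\R$. Moreover, $|k(x)|\le k(0)$ and $k(0)>0$.

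By \eqref{kernel}, all real translates of the odd function $h(z)=zk(z)$ lie in the span of $E_1$ and $E_1^\sharp$. So do $h'$ and $h''$. Hence there is a nontrivial relation $c_0h+c_1h'+c_2h''=0$. Taking even parts gives $c_1=0$. Therefore $h''=\lambda h$ with $\lambda$ real, and $\lambda\le0$ because $k$ is bounded on $\R$.

If $\lambda=0$, the kernel is constant. If $\lambda=-a^2$ with $a>0$, then $k(z)=k(0)\sin(az)/(az)$, and $K$ is a positive multiple of the kernel of $PW_a$. A reproducing kernel determines its space, so the proof is complete.
\end{proof}

\section{Sharpness and examples}\label{s-sharp}

\begin{proof}[Proof of Theorem \ref{range}]
The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{samp}. For the converse, recall that a sequence leaving every compact subset of $\C^+$ has an interpolating subsequence. If $B$ is an interpolating Blaschke product with zeros $a_k$, then $\{|B|<\vep\}\subset\bigcup_k\{|b_{a_k}|<1/2\}$ for small $\vep$ \cite[Chapter X, Lemma 1.4]{ga}. Also, $P_z\asymp P_a$ when $|b_a(z)|<1/2$. Hence
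\begin{equation}\label{interp}
\inf_k\widehat\sigma(a_k)>0\quad\Longrightarrow\quad\inf_{\C^+}(\widehat\sigma+|B|)>0 .
\end{equation}

Suppose that $\mu$ is not Carleson. Then either $\widehat\mu$ is infinite at some point $a_1$, or $\widehat\mu(a_k)\to\infty$ along an interpolating sequence. Let $B$ have these zeros. By \eqref{interp}, $\inf(\widehat\mu+|B|)>0$. However, the functions $1/(\zeta-\bar a_k)\in K_B$ violate the upper sampling inequality.

Suppose now that $\mu$ is Carleson and $\kappa(\mu)>0$. Choose discs $D_k=D(a_k,r_k\Im a_k)$ with $r_k\to0$ and $\mu(D_k)\gtrsim\Im a_k$. If the $a_k$ accumulate at $a\in\C^+$, then $\mu$ has an atom at $a$. This atom and $\Theta=b_a^2$ contradict (ii), since $b_a/(\zeta-\bar a)\in K_\Theta$.

Otherwise we may assume that $(a_k)$ is interpolating, with Blaschke product $B$. Let $\sigma$ be the restriction of $\mu$ to $\bigcup D_k$, and let $\Theta=B^2$. By \eqref{interp}, $\inf(\widehat\sigma+|\Theta|)>0$. The functions
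$$f_k(\zeta)=B(\zeta)\,\frac{\sqrt{\Im a_k/\pi}}{\zeta-\bar a_k}$$
are unit vectors of $K_\Theta$. Since $|B|\le r_j$ on $D_j$, for every $N$ we have
$$\int|f_k|^2d\sigma\le\sum_{j\le N}\int_{D_j}P_{a_k}\,d\mu+\|\mu\|_*\sup_{j>N}r_j^2 .$$
Letting $k\to\infty$ and then $N\to\infty$, we see that $\sigma$ is not sampling.
\end{proof}

The same obstruction occurs for weights. Take $a_k=4^k+i/k$, $r_k=1/(2k)$, $\Theta=B^2$, and
$$W^2=W_0^2+|E|^{-2}\sum_k\frac{\Im a_k}{m(D_k)}\chi_{D_k}.$$
Then $\mu_W$ is Carleson and satisfies condition (iii) of Theorem \ref{main}. But $|f_k|^2,|\tilde f_k|^2\le P_{a_k}$ and $\widehat\mu_{W_0}(a_k)\to0$, so $\|Ef_k\|_W\to0$. Thus $W$ is not representing.

The order of the threshold in Theorem \ref{samp}(b) is also sharp. Let $\Theta=e^{iz}$, $\vep=e^{-L}$ with $L\ge1$, and $\mu=\sum_{n\in\mathbb Z}\delta_{4\pi n+iL}$. Then $\inf_{\Omega_\vep}\widehat\mu\asymp1=\kappa(\mu)\log(1/\vep)$. Yet the function $(e^{i(z-iL)/2}-1)(e^{iz/2}-1)/z\in K_\Theta$ vanishes on the support of $\mu$.

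\begin{example}\label{ex-clark}
\emph{There are $E$ and $W\ge W_0$ such that $\|F\|_W\asymp\|F\|_E$ on $\HH(E)$, but $\FF_W\ne\HH(E)$.}

Let
$$q(z)=\sum_{n\ge1}\frac1{n(n-z)},\qquad \Theta=\frac{1+iq}{1-iq}.$$
Then $\Theta$ is a meromorphic inner function. Choose a corresponding $E$, and put $A=E-E^\sharp=E(1-\Theta)$. Splitting the sum at $|z|/2$ and $2|z|$ gives
$$|q(z)|\lesssim\frac1{|z|}\Big(\log|z|+\frac1{\dist(z,\N)}\Big),\qquad |z|\ge2 .$$
In $\C^+$ we have $|1-\Theta|^2\le4\min(1,|q|^{3/2})$. It follows that $A\in\FF_{W_0}$.

On the other hand, $|1-\Theta|^2=2\Re(1-\Theta)$ on $\R$. If this function were integrable, the Poisson formula would show that $y\Re(1-\Theta(iy))$ is bounded. But for large $y$,
$$y\Re(1-\Theta(iy))\gtrsim y\Im q(iy)=\sum_n\frac{y^2}{n(n^2+y^2)}\to\infty .$$
Thus $A\notin\HH(E)$. By \cite[Theorem 22]{db}, the kernels at the zeros $t_1,t_2,\dots$ of $A$, all of which are real, then form an orthogonal basis of $\HH(E)$.

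Choose disjoint discs $D_j$ centered at $t_j$ so small that
$$\|K_z-K_{t_j}\|_E+|A(z)|\le2^{-j}\|K_{t_j}\|_E,\qquad z\in D_j,$$
and put
$$W^2=W_0^2+\sum_j\frac{\chi_{D_j}}{m(D_j)\|K_{t_j}\|_E^2}.$$
For $F\in\HH(E)$, subharmonicity gives $\|F\|_W\ge\|F\|_E$. The choice of the discs gives $\|F\|_W\lesssim\|F\|_E$, and also $A\in\FF_W$.

Thus the Carleson hypothesis cannot be removed from Proposition \ref{extra} or Theorem \ref{main}. For sufficiently small discs, $W$ is comparable to a weight of the type considered in \cite[Theorem 6.1]{BB}, so that theorem needs an additional assumption.
\end{example}

\begin{example}\label{ex-old}
\emph{There is $E$ for which the weight \eqref{old} is not representing for any $0<\vep<\delta<1$.}

Put $h_k=2^{-k^3}$ and
$$z_{k,j}=4^k+jh_k+\frac{ih_k}k,\qquad k\ge1,\quad 0\le j\le1/h_k .$$
Let $\Theta$ be the Blaschke product with these zeros, and let $B_k$ be the factor with zeros $z_{k,j}$ for fixed $k$. On the rectangle $R_k=[4^k,4^k+1]\times[h_k,1]$,
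$$1-|\Theta(z)|^2\le\sum_{l,j}\frac{4y\Im z_{l,j}}{|z-\bar z_{l,j}|^2}\lesssim\frac1k+\sum_{l\ne k}|4^k-4^l|^{-2}\lesssim\frac1k .$$
So $|\Theta|\ge\delta$ on $R_k$ for large $k$. Also $d_\vep(z)\le2y$ on $R_k$, since there is a zero within this distance.

At $w=4^k+i$ we have $\sum_j(1-|b_{z_{k,j}}(w)|^2)\asymp1/k$, whence $1-|B_k(w)|\gtrsim1/k$. The function
$$f_k(z)=\frac{1-\overline{B_k(w)}B_k(z)}{z-\bar w}\in K_{B_k}\subset K_\Theta$$
therefore satisfies $\|f_k\|_2\lesssim1$ and $|f_k|\gtrsim1/k$ on $R_k$. For the weight $W$ in \eqref{old},
$$\|Ef_k\|_W^2\gtrsim\frac1{k^2}\int_{h_k}^1\frac{dy}y\asymp k\to\infty .$$
Hence $\HH(E)\not\subset\FF_W$. The step of \cite{BB} that fails here is the comparison $d_\vep(z)\asymp d_\vep(\Re z)$ on $\{|\Theta|\ge\delta\}$.
\end{example}

\subsection{Final remarks}
We have not described all representing weights. Weights concentrated on very small discs imitate discrete measures, so the general problem involves the description of sampling sequences. This is delicate already for $PW_a$ \cite{os}, and testing on reproducing kernels is known to be insufficient for reverse embeddings \cite{hmno}. For weights with Carleson $\mu_W$ and $\FF_W\subset\FF_{W_0}$, Proposition \ref{extra} reduces the question to sampling. Theorem \ref{samp} then leaves undecided only the measures for which $\inf_{\Omega_\vep}\widehat\mu_W$ is positive for small $\vep$ but never exceeds $C_0\kappa(\mu_W)\log(1/\vep)$.

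\begin{thebibliography}{99}

\bibitem{abbh} A. Aleman, A. Baranov, Yu. Belov, H. Hedenmalm, \emph{Backward shift and nearly invariant subspaces of Fock-type spaces}, arXiv:2007.06107.

\bibitem{acs} S. Axler, S.-Y. A. Chang, D. Sarason, \emph{Products of Toeplitz operators}, Integral Equations Operator Theory 1 (1978), 285--309.

\bibitem{bbb} A. Baranov, Yu. Belov, A. Borichev, \emph{Spectral synthesis in de Branges spaces}, Geom. Funct. Anal. 25 (2015), 417--452.

\bibitem{bbb1} A. Baranov, Yu. Belov, A. Borichev, \emph{Fock type spaces with Riesz bases of reproducing kernels and de Branges spaces}, Studia Math. 236 (2017), 127--142.

\bibitem{BB} A. Baranov, H. Bommier-Hato, \emph{De Branges spaces and Fock spaces}, arXiv:1801.01345. Statements and numbering refer to the arXiv version of January 2018.

\bibitem{bel} C. Bellavita, \emph{Necessary conditions for boundedness of translation operator in de Branges spaces}, Complex Anal. Oper. Theory 15 (2021), article 96.

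\bibitem{bfghr} A. Blandign\`eres, E. Fricain, F. Gaunard, A. Hartmann, W. T. Ross, \emph{Reverse Carleson embeddings for model spaces}, J. London Math. Soc. 88 (2013), 437--464.

\bibitem{db} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{cohn} W. S. Cohn, \emph{Carleson measures and operators on star-invariant subspaces}, J. Operator Theory 15 (1986), 181--202.

\bibitem{ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{hjk} A. Hartmann, P. Jaming, K. Kellay, \emph{Quantitative estimates of sampling constants in model spaces}, arXiv:1707.07880.

\bibitem{hmno} A. Hartmann, X. Massaneda, A. Nicolau, J. Ortega-Cerd\`a, \emph{Reverse Carleson measures in Hardy spaces}, arXiv:1304.1451.

\bibitem{os} J. Ortega-Cerd\`a, K. Seip, \emph{Fourier frames}, Ann. of Math. 155 (2002), 789--806.

\bibitem{nagy} B. Sz.-Nagy, \emph{On uniformly bounded linear transformations in Hilbert space}, Acta Sci. Math. (Szeged) 11 (1947), 152--157.

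\bibitem{V} A. L. Volberg, \emph{Thin and thick families of rational fractions}, Lecture Notes in Math. 864, Springer, 1981, 440--480.

\end{thebibliography}
\end{document}
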